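\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Brownian loops, Brownian bubbles and the product rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Half}{\mathbb{H}}
\newcommand{\curves}{\mathcal{K}}
\newcommand{\loopm}{\mu^{\mathrm{loop}}_{\Half}}
\newcommand{\bub}{\mu^{\mathrm{bub}}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Pf}{\noindent\textbf{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lawler and Werner that the loops of a
Brownian loop soup, listed in the order in which a simple curve meets them,
form a Poisson point process of Brownian bubbles. The proof consists in
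differentiating a cyclic product of Green's functions along the curve.
\end{abstract}

\section{Introduction}

There are two natural ways to decorate a curve in the upper half-plane $\Half$
with Brownian loops. One can attach a Poissonian family of bubbles to its tip
while it grows, as Lawler, Schramm and Werner \cite{LSW} did to obtain
restriction measures from SLE. One can also sample a Brownian loop soup
beforehand, and keep the loops that the curve touches. The main theorem of
Lawler and Werner \cite{LW} says that the two procedures give the same result.
Our aim is to show that this follows from an exact and elementary computation.

Let $\eta:[0,\infty)\to\C$ be a simple curve with $\eta(0)=0$ and
$\eta(0,\infty)\subset\Half$. It may be arbitrarily rough, and may have
positive area. Put $H_t=\Half\setminus\eta[0,t]$, and let
$\tilde g_t:H_t\to\Half$ be the conformal map with $\tilde g_t(z)-z\to0$ at
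infinity. We use the capacity parametrization
$\tilde g_t(z)=z+2t/z+o(1/z)$, and we write
\[
 g_t=\tilde g_t-\tilde g_t(\eta(t)),\qquad f_t=g_t^{-1}.
\]
The loop soup of intensity $\lambda>0$ is a Poisson point process with
intensity $\lambda\loopm$, where $\loopm$ is the measure on unrooted Brownian
loops in $\Half$. If a loop $\gamma_j$ of the soup meets $\eta$, let $r_j$ be
the first time at which $\eta$ is on it. Root the loop at $\eta(r_j)$, and call
$\tilde\gamma_j$ its image under $g_{r_j}$, with the Brownian time change. Let
$\bub$ be the Brownian bubble measure in $\Half$ at the origin.

\begin{theorem}\label{main}
Almost surely, each loop $\gamma_j$ that meets $\eta$ visits $\eta(r_j)$ only
once per period, so that $\tilde\gamma_j$ is well defined, and the times $r_j$
are distinct. The pairs $(r_j,\tilde\gamma_j)$ form a Poisson point process with
intensity $2\lambda\,dt\otimes\bub$.
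\end{theorem}

This is Theorem~1 of \cite{LW}, time parametrization of the loops included.
The factor $2$ needs a comment. Bubbles arrive at rate $\lambda\bub$ per unit of
half-plane capacity, and $\eta[0,t]$ has capacity $2t$. The April 2003 version
of \cite{LW}, whose normalizations and numbering we follow, has $\lambda$ in
place of $2\lambda$. This comes from an arithmetical slip, which we locate in the
final remark.

\medbreak
The proof in \cite{LW} (see also \cite[Chapter 5]{La}) is an asymptotic study of
the loops that hit a small set. It combines conformal invariance of the loop
measure, decompositions of loops and of bubbles at extremal points, Poisson
kernel estimates, continuity of excursion measures in the domain, and couplings
that must be uniform in the shape of the small set. Lawler, Viklund, Wang and
Wolfram \cite{LVWW} have recently obtained a bubble decomposition for Loewner
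chains driven by measures, a generality that we do not pursue. We have seen only
an outline of their proof. It regularizes the chain, reroots the loops, cuts
them into excursions and passes to the limit.

None of these steps is used here. Instead, we mark points on the loops. The
density of loops in $H_t$ that visit $z_0,\dots,z_n$ in this cyclic order is a
closed chain of Green's functions,
\[
 G_t(z_0,z_1)\,G_t(z_1,z_2)\cdots G_t(z_n,z_0).
\]
By Hadamard's formula, $-\partial_tG_t(z,w)$ is a product of two Poisson kernels
with pole at the tip $\eta(t)$. Differentiating the chain therefore opens one of
its links and ties the two loose ends to the tip, and the result is the density
of marked bubbles. Since these densities determine the measures, the theorem
follows. The uniqueness of the root is a by-product.

The ingredients are known; the contribution of this note is to derive the theorem
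from them. Chains of Green's functions are the subject of Kac's moment formula.
Their use for loop measures, through multi-occupation fields, is due to Le Jan
\cite{LJ}; see also \cite{FLR}. That these fields span an algebra and generate
the $\sigma$-field of loops is shown in \cite{LJ,CL} for discrete spaces, and
Chang \cite{Ch} extended the second fact to Polish spaces. Lemma~\ref{unique}
below is an easier, rooted variant of this idea. Hadamard's formula for Loewner
chains is the identity behind the couplings of SLE with the free field
\cite{SS,IK}, and a massive version appears in \cite{MS}. We prove what we need
of all these.

Section~2 contains the definitions and the classical facts that we quote. In
Section~3, we show that marked points determine a measure, and we compute their
densities for bridges and bubbles. The theorem is proved in Section~4.

\section{Notations}

Let $\curves$ be the space of continuous curves $\gamma:[0,t_\gamma]\to\C$ with
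$0<t_\gamma<\infty$. Rescaling time identifies it with the Polish space
$(0,\infty)\times C([0,1],\C)$; this is the topology used in \cite{LW}. A loop
is a curve with $\gamma(0)=\gamma(t_\gamma)$. We extend it periodically and put
$\theta_u\gamma(s)=\gamma(u+s)$. The unrooted loop $[\gamma]$ is the class of
all the $\theta_u\gamma$. Unrooted loops also form a Polish space, being a
quotient by an isometric action of the circle. A bubble is a loop with
$\gamma(0)=0$ and $\gamma(0,t_\gamma)\subset\Half$. If $f$ is a conformal map,
then $f\circ\gamma$ is the curve that is at $f(\gamma(s))$ at time
$\int_0^s|f'(\gamma(u))|^2du$. We write $\nu[F]$ for $\int F\,d\nu$. Integrals
over points of the plane are taken with respect to area.

Let $\mu^\#(z,z;t)$ be the law of the planar Brownian bridge of duration $t$ from
$z$ to $z$. For a domain $D$, let $\mu_D(z,z)$ be the restriction of
$\int_0^\infty(2\pi t)^{-1}\mu^\#(z,z;t)\,dt$ to the loops contained in $D$. The
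loop measure and the bubble measure are defined in \cite{LW} by
\begin{equation}\label{defs}
 \loopm=\int_\Half\frac1{t_\gamma}\,\mu_\Half(z,z)\,dA(z),
 \qquad
 \bub=\lim_{\epsilon\to0+}\frac{\pi}{2\epsilon^2}\,
 \mu_\Half(i\epsilon,i\epsilon).
\end{equation}
In the first formula, the root is forgotten. In the second, $\bub$ is a
$\sigma$-finite measure on bubbles, and the limit means weak convergence of
finite measures after restriction to the loops that meet $\{|z|=\delta\}$, for
each $\delta>0$. These definitions are all that we take from \cite{LW}.

Let $p_D$ be the transition density of Brownian motion killed on leaving $D$,
and let $G_D(z,w)=\int_0^\infty p_D(s,z,w)\,ds$. We put
\[
 G(z,w)=G_\Half(z,w)=\frac1\pi\log\frac{|z-\bar w|}{|z-w|},
 \qquad P(z)=\frac{\Im z}{|z|^2}=-\Im\frac1z .
\]
The triangle inequality gives
\begin{equation}\label{Gbound}
 G(z,w)\le\frac1\pi\log\Bigl(1+\frac{2\Im z}{|z-w|}\Bigr).
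\end{equation}
The Green's function of $H_t$ is $G_t(z,w)=G(g_t(z),g_t(w))$, and we put
$P_t(z)=P(g_t(z))$. Each of these functions is extended by zero outside its
domain.

Besides textbook probability, we use three classical facts.
\begin{itemize}
\item \emph{Loewner's equation} (see \cite{MG} or \cite[Section 4.1]{La}). As
long as $z\in H_t$, one has $\partial_t\tilde g_t(z)=2/g_t(z)$, and the
right-hand side is continuous in $t$. The function $(t,w)\mapsto f_t(w)$ is
continuous on $[0,\infty)\times\Half$, and each $f_t$ extends continuously to
$\overline\Half$, with $f_t(0)=\eta(t)$.
\item \emph{Koebe's growth and one-quarter theorems.} If $h$ maps the unit disk
conformally onto $D$, then
$|h(\zeta)-h(0)|\le4\dist(h(0),\partial D)\,(1-|\zeta|)^{-2}$.
\item \emph{The Lusin--Souslin theorem} \cite[Section 15.A]{Ke}. An injective
Borel map from a Borel subset of a Polish space to a Polish space has a Borel
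image and a Borel inverse. In particular, countably many Borel functions that
separate the points of a Polish space generate its Borel $\sigma$-field.
\end{itemize}

\section{Marked bridges, marked bubbles}

\subsection{Definition and uniqueness}

For $n\ge1$ and a Borel function $\Phi:\C^n\to[0,\infty)$, define
\[
 I_\Phi(\gamma)=\int_{0<s_1<\dots<s_n<t_\gamma}
 \Phi(\gamma(s_1),\dots,\gamma(s_n))\,ds_1\cdots ds_n .
\]
If $\Psi$ is a function of $m$ variables, then sorting the $n+m$ times gives
\begin{equation}\label{shuffle}
 I_\Phi I_\Psi=I_{\Phi*\Psi},\qquad
 (\Phi*\Psi)(z_1,\dots,z_{n+m})=\sum_S\Phi(z_S)\,\Psi(z_{S^c}).
\end{equation}
Here $S$ runs over the $n$-element subsets of $\{1,\dots,n+m\}$, and $z_S$ lists
the corresponding points by increasing index.

Fix the weight $\rho(z)=e^{-|z|}$, and let
$L=I_\rho=\int_0^{t_\gamma}\rho(\gamma(s))\,ds$, so that $0<L<\infty$ on
$\curves$. We call $\Phi$ \emph{tame} if
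$\Phi\le c\,\rho(z_1)\cdots\rho(z_n)$ for some constant $c$. In that case
$I_\Phi\le cL^n$. Tame functions are stable under $*$.

\begin{lemma}\label{unique}
Let $\nu$ and $\nu'$ be measures on $\curves$ with $\nu[I_\Phi]=\nu'[I_\Phi]$ for
all tame $\Phi$. Suppose that $\nu[L^n]\le n!\,\kappa^{n+1}$ for some
$\kappa<\infty$ and all $n\ge1$. Then $\nu=\nu'$.
\end{lemma}

\Pf Let $\Phi$ be tame. By (\ref{shuffle}), for all $k\ge0$,
\[
 \nu'[I_\Phi L^k]=\nu[I_\Phi L^k]\le c\,(n+k)!\,\kappa^{n+k+1}.
\]
The distributions of $L$ under the finite measures $I_\Phi\,\nu$ and
$I_\Phi\,\nu'$ thus have the same moments and a finite exponential moment, so they
are equal. Hence $\nu[X]=\nu'[X]<\infty$ for every $X$ in
\[
 \mathcal X=\{I_\Phi\,e^{-kL}:\ \Phi\text{ tame},\ k\ge1\}.
\]
This is a class of bounded functions, it is stable under products, and it
contains the strictly positive function $X_0=Le^{-L}$. By the monotone class
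theorem, the finite measures $X_0\,\nu$ and $X_0\,\nu'$ agree on
$\sigma(\mathcal X)$.

It remains to see that $\sigma(\mathcal X)$ is the Borel $\sigma$-field. The
function $e^{-L}=Le^{-2L}/X_0$ is $\sigma(\mathcal X)$-measurable. Hence so is
$I_\Phi$ for tame $\Phi$, and then for every $\Phi$ by monotone convergence. The
choice $\Phi(z_1,\dots,z_{k+1})=k!\,\phi(z_{k+1})$ gives
$I_\Phi=\int_0^{t_\gamma}s^k\phi(\gamma(s))\,ds$. By linearity, $t_\gamma$ and the
numbers $\int_0^{t_\gamma}s^k\gamma(s)\,ds$, $k\ge0$, are therefore
$\sigma(\mathcal X)$-measurable. They determine $\gamma$ by Weierstrass'
theorem, so they generate the Borel $\sigma$-field. \done

\subsection{Bridges}

Consider $(2\pi t)^{-1}\mu^\#(z_0,z_0;t)$ restricted to the loops in $D$. By the
Markov property, the positions at times $0<s_1<\dots<s_n<t$ have density
\[
 p_D(s_1,z_0,z_1)\,p_D(s_2-s_1,z_1,z_2)\cdots p_D(t-s_n,z_n,z_0).
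\]
Integrating over the $n+1$ time increments yields Kac's formula
\begin{equation}\label{kac}
 \mu_D(z_0,z_0)[I_\Phi]=\int_{\C^n}\Phi(z_1,\dots,z_n)\,
 G_D(z_0,z_1)\,G_D(z_1,z_2)\cdots G_D(z_n,z_0).
\end{equation}

\subsection{Bubbles}

For bubbles, the closed chain in (\ref{kac}) is replaced by the open chain
\[
 b_t(z_1,\dots,z_n)=\frac2\pi\,P_t(z_1)\,G_t(z_1,z_2)\cdots
 G_t(z_{n-1},z_n)\,P_t(z_n).
\]

\begin{lemma}\label{bubbles}
Fix $t\ge0$. For $\bub$-almost every $\gamma$, the loop $f_t\circ\gamma$ has
finite duration. The image $\beta_t$ of $\bub$ under
$\gamma\mapsto f_t\circ\gamma$ satisfies, for all $\Phi$,
\begin{equation}\label{open}
 \beta_t[I_\Phi]=\int_{\C^n}\Phi\,b_t .
\end{equation}
\end{lemma}

\Pf We begin with $t=0$, where $\beta_0=\bub$. Both sides of (\ref{open})
integrate $\Phi$ against a measure on $\Half^n$, and $b_0$ is locally integrable
there. We may thus assume that $\Phi$ is continuous with compact support in
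$\Half^n$. Let
$\nu_\epsilon=\frac{\pi}{2\epsilon^2}\mu_\Half(i\epsilon,i\epsilon)$. Since
$G(i\epsilon,z)/\epsilon\to2P(z)/\pi$ locally uniformly in $\Half$,
(\ref{kac}) gives $\nu_\epsilon[I_\Phi]\to\int\Phi\,b_0$. Applied to $\Phi*\Phi$,
this also shows that $\nu_\epsilon[I_\Phi^2]$ stays bounded, so that $I_\Phi$ is
uniformly integrable. Moreover, $I_\Phi$ is continuous on $\curves$, and it
vanishes on the curves that stay in a small disk around $0$. Hence (\ref{defs})
gives $\nu_\epsilon[I_\Phi]\to\bub[I_\Phi]$, which settles the case $t=0$.

We turn to the duration. Let $Q\subset\Half$ be compact, and let $\phi$ be equal
to $|f_t'|^2$ on $\Half\cap\{|z|<R\}$ and to $0$ elsewhere. Then $\int\phi$ is
the area of a bounded set. Since $P(z)G(z,w)\le1/|z-w|$ by (\ref{Gbound}), the
case $t=0$ and (\ref{shuffle}) give
\[
 \bub[I_\phi\,I_{1_Q}]
 =\frac4\pi\int_{\Half\times Q}\phi(z)\,P(z)\,G(z,w)\,P(w)
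 \le c_Q\int\phi<\infty .
\]
So $f_t\circ\gamma$ has finite duration for almost every bubble that stays in
$\{|z|<R\}$ and spends positive time in $Q$. Let $R\uparrow\infty$ and
$Q\uparrow\Half$.

Finally, the time change gives $I_\Phi(f_t\circ\gamma)=I_{\tilde\Phi}(\gamma)$,
where
\[
 \tilde\Phi(w_1,\dots,w_n)=\Phi(f_t(w_1),\dots,f_t(w_n))\,
 |f_t'(w_1)|^2\cdots|f_t'(w_n)|^2 .
\]
Hence $\beta_t[I_\Phi]=\int\tilde\Phi\,b_0$, and the substitution $z_i=f_t(w_i)$
turns this into (\ref{open}). \done

\section{From bubbles to loops}

\subsection{Closed chains and open chains}

We first recall Hadamard's formula.

\begin{lemma}\label{hadamard}
For distinct $z,w\in\Half$ and all $T\ge0$,
\[
 G_0(z,w)-G_T(z,w)=\frac4\pi\int_0^TP_t(z)\,P_t(w)\,dt .
\]
\end{lemma}

\Pf While $z,w\in H_t$, write $Z=g_t(z)$ and $W=g_t(w)$. The real number
$\tilde g_t(\eta(t))$ cancels in $Z-W$ and in $Z-\overline W$. Loewner's equation
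therefore gives $\partial_t\log|Z-W|=-\Re(2/(ZW))$, and the same with
$\overline W$ in place of $W$. Thus
\[
 \pi\,\partial_tG_t(z,w)
 =2\Re\Bigl[\frac1Z\Bigl(\frac1W-\frac1{\overline W}\Bigr)\Bigr]
 =-4\,P(Z)\,P(W).
\]
Suppose now that $\eta$ first hits $\{z,w\}$ at a finite time $\tau$, say at $z$.
Both $G_t(z,w)$ and $P_t(z)P_t(w)$ vanish for $t\ge\tau$, so we only need
$G_t(z,w)\to0$ as $t\uparrow\tau$. Take a conformal map $h$ from the unit disk
onto $H_t$ with $h(0)=z$. Then $|h^{-1}(w)|=e^{-\pi G_t(z,w)}$, and Koebe's bound
gives
\[
 \bigl(1-e^{-\pi G_t(z,w)}\bigr)^2\le\frac{4\,|z-\eta(t)|}{|z-w|},
\]
which tends to $0$. \done

For $n\ge1$, consider the closed chain
\[
 C_t(z_0,\dots,z_n)=G_t(z_0,z_1)\,G_t(z_1,z_2)\cdots G_t(z_n,z_0),
\]
with indices read modulo $n+1$. If the points are distinct, then each factor is
absolutely continuous in $t$ by Lemma~\ref{hadamard}. Differentiating the factor
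$G_t(z_{k-1},z_k)$ turns the product into $-2b_t(z_k,z_{k+1},\dots,z_{k+n})$.
The product rule therefore reads
\begin{equation}\label{key}
 (C_0-C_T)(z_0,\dots,z_n)
 =2\int_0^T\sum_{k=0}^n b_t(z_k,z_{k+1},\dots,z_{k+n})\,dt .
\end{equation}

\subsection{The two measures}

\begin{proposition}\label{measures}
For every $T<\infty$, the restriction of $\loopm$ to the loops that meet
$\eta[0,T]$ is the image of $2\int_0^T\beta_t\,dt$ under
$\gamma\mapsto[\gamma]$.
\end{proposition}

\Pf We compare two measures on rooted loops. Let $M$ be the restriction of
$\int_\Half\mu_\Half(z,z)\,dA(z)$ to the loops that meet $\eta[0,T]$, and define
$M'$ by
\[
 M'[F]=2\int_0^T\beta_t\Bigl[\int_0^{t_\gamma}F(\theta_u\gamma)\,du\Bigr]\,dt .
\]
Dividing by $t_\gamma$ and forgetting the root turns $M$ and $M'$ into the two
measures of the statement. It is thus enough to show that $M=M'$. We apply
Lemma~\ref{unique} to $\nu=\rho(\gamma(0))\,M$ and $\nu'=\rho(\gamma(0))\,M'$.

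By (\ref{Gbound}), the kernel $K(z,w)=\rho(z)^{1/2}G(z,w)\rho(w)^{1/2}$ has a
finite norm $\kappa$ in $L^2(\Half^2)$. For $n\ge1$, the Cauchy--Schwarz
inequality gives
\begin{equation}\label{HS}
 \int_{\C^{n+1}}\rho(z_0)\cdots\rho(z_n)\,C_0
 =\int_{\C^{n+1}}K(z_0,z_1)\cdots K(z_n,z_0)\le\kappa^{n+1}.
\end{equation}
Since $L^n=n!\,I_\Phi$ for $\Phi=\rho(z_1)\cdots\rho(z_n)$, it follows from
(\ref{kac}) that $\nu[L^n]\le n!\,\kappa^{n+1}$.

Now let $\Phi$ be tame, and put
$\Psi(z_0,\dots,z_n)=\rho(z_0)\Phi(z_1,\dots,z_n)$. We subtract (\ref{kac}) for
$D=H_T$ from (\ref{kac}) for $D=\Half$, after integrating both against
$\rho(z_0)$. Both terms are finite by (\ref{HS}), and we get
\[
 \nu[I_\Phi]=\int_{\C^{n+1}}\Psi\,(C_0-C_T).
\]
On the other hand, $\int_0^{t_\gamma}\rho(\gamma(u))\,I_\Phi(\theta_u\gamma)\,du$
is the integral of $\Psi(\gamma(s_0),\dots,\gamma(s_n))$ over all
$s_0,\dots,s_n\in[0,t_\gamma)$ that are in cyclic order. This set is the disjoint
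union, over $k=0,\dots,n$, of the simplices $\{s_k<s_{k+1}<\dots<s_{k+n}\}$.
Using Lemma~\ref{bubbles} on each of them, we get
\[
 \nu'[I_\Phi]=2\int_0^T\Bigl(\int_{\C^{n+1}}\Psi\,
 \sum_{k=0}^nb_t(z_k,z_{k+1},\dots,z_{k+n})\Bigr)\,dt .
\]
By (\ref{key}), $\nu[I_\Phi]=\nu'[I_\Phi]$. Hence $\nu=\nu'$, and $M=M'$ because
$\rho>0$. \done

\subsection{The two soups}

\noindent\textbf{Proof of Theorem \ref{main}.}
Let $E$ be the set of pairs $(t,\gamma)$ where $t>0$ and $\gamma$ is a bubble
such that $f_t\circ\gamma$ has finite duration. On $E$, define
$\Gamma(t,\gamma)=[f_t\circ\gamma]$. The set $E$ and the map $\Gamma$ are Borel,
since $f_t(w)$ and hence $f_t'(w)$ are jointly continuous. By
Lemma~\ref{bubbles}, $E$ carries the measure $m=2\,dt\otimes\bub$. Letting
$T\uparrow\infty$ in Proposition~\ref{measures}, we see that $\Gamma$ sends $m$ to
the restriction of $\loopm$ to the loops that meet $\eta$.

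Take $(t,\gamma)\in E$. The loop $f_t\circ\gamma$ starts and ends at $\eta(t)$,
and lies in $H_t$ in between. As $\eta$ is simple, it first meets this loop at
time $t$. The loop visits $\eta(t)$ once per period, and rooting it there and
applying $g_t$ gives back $\gamma$. Therefore $\Gamma$ is injective, and on
$\Gamma(E)$ the procedure $\gamma_j\mapsto(r_j,\tilde\gamma_j)$ is well defined
and equal to $\Gamma^{-1}$. By the Lusin--Souslin theorem, $\Gamma(E)$ and
$\Gamma^{-1}$ are Borel.

The loops of the soup that meet $\eta$ form a Poisson point process whose
intensity is the image of $\lambda m$ under $\Gamma$. Almost surely they all
belong to $\Gamma(E)$, and their images under $\Gamma^{-1}$ form a Poisson point
process with intensity $\lambda m$. The times $r_j$ are distinct because $dt$ has
no atoms and $\bub$ is $\sigma$-finite. \done

Applying $\Gamma$ instead of $\Gamma^{-1}$ gives the other form of the result
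\cite[Theorem 12]{LW}. If $\{(s_j,\gamma_j)\}$ is a Poisson point process with
intensity $2\lambda\,dt\otimes\bub$, then the loops $[f_{s_j}\circ\gamma_j]$ with
$s_j\le T$ are distributed as the loops that meet $\eta[0,T]$ in a soup of
intensity $\lambda$.

\medskip
\noindent\textbf{Remark.} Here is the origin of the factor $2$ mentioned in the
introduction. The last display in the proof of \cite[Proposition 7]{LW}
multiplies an expectation, equal to $1/2$, by the limit of
$\epsilon^{-1}\mu_\Half(i\sqrt\epsilon,i\sqrt\epsilon)$, which is $(2/\pi)\bub$
by (\ref{defs}). The constant in that proposition should therefore be $1/\pi$
rather than $1/(2\pi)$, and it is quoted with $1/\pi$ in later work such as
\cite[Section 2.2]{HWZ}. With this correction, the factor $h_n/2$ in
\cite[Proposition 11]{LW} becomes the half-plane capacity $h_n$ itself, and the
original argument also gives the rate $2\lambda$.

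\begin{thebibliography}{99}

\bibitem{Ch} Y. Chang, Multi-occupation field generates the Borel-sigma-field of
loops, arXiv:1309.1558.

\bibitem{CL} Y. Chang, Y. Le Jan, Markov loops in discrete spaces,
arXiv:1402.1064.

\bibitem{MG} A. del Monaco, P. Gumenyuk, Chordal Loewner equation,
arXiv:1302.0898.

\bibitem{FLR} P. Fitzsimmons, Y. Le Jan, J. Rosen, Loop measures without
transition probabilities, arXiv:1502.00148.

\bibitem{HWZ} Y. Han, Y. Wang, M. Zinsmeister, On the Brownian loop measure,
arXiv:1707.00965.

\bibitem{IK} K. Izyurov, K. Kyt\"ol\"a, Hadamard's formula and couplings of SLEs
with free field, arXiv:1006.1853.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer,
1995.

\bibitem{La} G. F. Lawler, \emph{Conformally Invariant Processes in the Plane},
Amer. Math. Soc., 2005.

\bibitem{LSW} G. F. Lawler, O. Schramm, W. Werner, Conformal restriction: the
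chordal case, J. Amer. Math. Soc. \textbf{16} (2003), 917--955.

\bibitem{LVWW} G. F. Lawler, F. Viklund, Y. Wang, C. Wolfram, The Brownian bubble
tea, arXiv:2610.17990.

\bibitem{LW} G. F. Lawler, W. Werner, The Brownian loop soup,
arXiv:math/0304419 (April 2003); Probab. Theory Related Fields \textbf{128}
(2004), 565--588.

\bibitem{LJ} Y. Le Jan, \emph{Markov Paths, Loops and Fields}, Lecture Notes in
Math. 2026, Springer, 2011; arXiv:0808.2303.

\bibitem{MS} N. Makarov, S. Smirnov, Off-critical lattice models and massive
SLEs, in \emph{XVIth International Congress on Mathematical Physics}, World
Scientific, 2010.

\bibitem{SS} O. Schramm, S. Sheffield, A contour line of the continuum Gaussian
free field, Probab. Theory Related Fields \textbf{157} (2013), 47--80.

\end{thebibliography}

\end{document}
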